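\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\hV}{\widehat V}
\newcommand{\hR}{\widehat R}

\title{A short proof of the splitting theorem for the Goldman--Turaev Lie bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ashton and Rivera presented the Goldman--Turaev Lie bialgebra of a surface by loops and cyclic words of paths on the two sides of a separating curve. We give a short proof of their theorem. Once the curve is suitably punctured, these loops and words span a sub-bialgebra of the Goldman--Turaev Lie bialgebra of the punctured surface. All the Lie bialgebra identities are therefore inherited, and the gluing map is induced by filling in the punctures. Its kernel is read off from a generic homotopy. The construction also handles words with common endpoints, for which the original statement needs a correction.
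\end{abstract}

\maketitle

\section{Introduction}

The non-trivial free homotopy classes of loops on an oriented surface $\Sigma$ span the Goldman--Turaev (GT) Lie bialgebra $L^\circ(\Sigma)$. Its bracket, due to Goldman \cite{Go86}, smooths a crossing of two loops. Its cobracket, due to Turaev \cite{Tu91}, smooths a crossing of a loop with itself. Chas showed that this structure is involutive \cite{Cha04}.

Let a simple closed curve $\alpha$ separate $\Sigma$ into $\Sigma_1$ and $\Sigma_2$. Ashton and Rivera \cite{AR26} recover $L^\circ(\Sigma)$ as an explicit quotient of
\[
V=L^\circ(\Sigma_1)\oplus L^\circ(\Sigma_2)\oplus(P_1\boxtimes P_2).
\]
The \textit{weaving product} $P_1\boxtimes P_2$ is spanned by cyclic words of paths that lie alternately in $\Sigma_1$ and $\Sigma_2$. Consecutive paths meet at points of $\alpha$, which we call \textit{vertices}, and the vertices of a word are required to be distinct. The operations on $V$ are assembled from the intersection operations of Kawazumi and Kuno \cite{KK15}. In this article we give a short proof of this decomposition, in the following form. Let $\hV\supset V$ be the module obtained by allowing repeated vertices.

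\begin{thm}[Theorems \ref{structure}, \ref{gluing} and \ref{kernel}]\label{main}
Let $\Sigma$ be any oriented surface, with or without boundary, and $\alpha$ any simple separating closed curve in its interior. The following hold over every commutative unital ring.
\begin{enumerate}
\item[(a)] $\hV$ is an involutive Lie bialgebra. The cobracket on $V$, and the bracket of any two basis elements of $V$ without a common vertex, are given by the formulas of \cite{AR26}.
\item[(b)] Concatenation of paths is a morphism of Lie bialgebras $\varphi\colon\hV\to L^\circ(\Sigma)$, and it maps $V$ onto $L^\circ(\Sigma)$.
\item[(c)] Both on $\hV$ and on $V$, the kernel of $\varphi$ is spanned by the relations \eqref{r1}--\eqref{r3}. On $V$ these are the relations {\rm(11)--(15)} of \cite{AR26}.
\end{enumerate}
\end{thm}

Restricted to $V$, this is the theorem of Ashton and Rivera, with the bracket taken on words that share no vertex. Distinctness of endpoints is a standing assumption in their geometric arguments \cite[Section 3.3]{AR26}. Their statement also assigns a bracket to words that do share a vertex, by extending an operation on paths by zero. Taken literally, that part is incorrect: we show in Proposition \ref{nogo} that \textit{no} choice of bracket on such pairs makes $V$ a Lie bialgebra. Passing to $\hV$ repairs this, and gives a bracket that is defined everywhere.

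The proof in \cite{AR26}, the only one we know of, first shows through ten lemmas that each side of $\alpha$ carries a \textit{double Lie bimodule}. It then checks, in expansions of more than two hundred lines, that two such objects yield a Lie bialgebra. The kernel is found by a case analysis and the Seifert--Van Kampen theorem. We neither use nor reprove the intermediate results on double Lie bimodules. Instead, we puncture $\alpha$ and allow each remaining arc to be crossed in at most one direction. Smoothing a crossing preserves this rule, and the loops that obey it are classified by their words. Thus no identity has to be checked. Our only inputs are transversality and the existence of the GT Lie bialgebra.

Several ingredients have precedents. Cutting loops along arcs called \textit{gates}, and moving strands along and across them, comes from Turaev's work on quasi-surfaces \cite{Tu19,Tu20}. There the gates are crossed in both directions, and the Lie identities hold up to correction terms, as they do for the double bracket of Massuyeau and Turaev \cite{MT14}. Chas used alternating words in an amalgamated product to compute the bracket with a separating curve \cite{Cha10}. Lemma \ref{iso} is a geometric form of the classical conjugacy theorem for free products \cite[Chapter IV]{LS77}, and we prove it by the usual transversality argument.

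Section \ref{Sec:Definitions} fixes the definitions. Part (a) of Theorem \ref{main} is proved in Section \ref{Sec:Punctures}, and parts (b) and (c) in Section \ref{Sec:Splitting}. The Appendix contains the counterexample, which the proof does not use.

\subsection{Acknowledgments}
The weaving product, the formulas \eqref{f1}--\eqref{f3}, the map $\varphi$ and the relations \eqref{r1}--\eqref{r3} are all due to Ashton and Rivera.

\section{Loops, Paths, and the Weaving Product}\label{Sec:Definitions}

Modules are taken over a commutative unital ring $\Bbbk$. We write $u\wedge v=u\otimes v-v\otimes u$, and we abbreviate a sum of tensors $T$ to $T^1\otimes T^2$. Concatenation of paths is denoted by $*$.

\subsection{The GT Lie bialgebra}
For an oriented surface $X$, let $L^\circ(X)$ be the free module on the non-trivial free homotopy classes of loops in $X$. A contractible loop counts as $0$. For loops $\ell,m$ in general position, put
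\[
[\ell,m]=\sum_{p\in\ell\cap m}\epsilon(p;\ell,m)\,\ell_pm,\qquad
\delta(\ell)=\sum_{\substack{s\neq t\\ \ell(s)=\ell(t)}}\epsilon(\dot\ell(s),\dot\ell(t))\,\ell|_{[s,t]}\otimes\ell|_{[t,s]}.
\]
Here $\epsilon$ is the sign of the crossing, $\ell_pm$ is $m$ with $\ell$ inserted at $p$, and $[s,t]$ is the positive arc of $S^1$ from $s$ to $t$.

\begin{thm}[\cite{Go86,Tu91,Cha04}]\label{GT}
For every oriented surface $X$, these operations are well defined and make $L^\circ(X)$ an involutive Lie bialgebra. That is, $[-,-]$ is a Lie bracket, $\delta$ is a Lie cobracket, $[-,-]\circ\delta=0$, and $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$, where the dot is the adjoint action on tensors.
\end{thm}

The inclusion of an open subsurface changes neither crossings nor signs, so it induces a morphism of Lie bialgebras.

\subsection{The Kawazumi--Kuno operations}
Let $\ell$ be a loop and let $f,g$ be paths with four distinct endpoints in $\partial X$, all in general position. Write $f_pg$ for the path that runs along $f$ up to $p$ and along $g$ afterwards. The operations of \cite{KK15} on homotopy classes are, in the conventions of \cite{AR26},
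\begin{gather*}
\rho(\ell,f)=\sum_{p\in\ell\cap f}\epsilon(p;\ell,f)\,\ell_pf,\qquad
[[f,g]]=\sum_{p\in f\cap g}\epsilon(p;f,g)\,f_pg\otimes g_pf,\\
\sigma(f)=\sum_{\substack{s<t\\ f(s)=f(t)}}\epsilon(\dot f(s),\dot f(t))\,f|_{[s,t]}\otimes\big(f|_{[0,s]}*f|_{[t,1]}\big).
\end{gather*}
The first factor of $\sigma(f)$ is read in $L^\circ(X)$. We need none of the identities that these operations satisfy.

\subsection{The weaving product}
Let $\Sigma=\Sigma_1\cup_\alpha\Sigma_2$ and $L_i^\circ=L^\circ(\Sigma_i)$. A \textit{letter} consists of a side $\Sigma_i$ and a homotopy class, with fixed endpoints on $\alpha$, of paths in that side. A \textit{word} is a cyclic sequence of $2n\geq2$ letters from alternating sides, each ending where the next begins. These $2n$ points are its \textit{vertices}, and the word is \textit{plain} if they are pairwise distinct. Set
\[
V=L_1^\circ\oplus L_2^\circ\oplus\Bbbk\langle\text{plain words}\rangle
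\ \subset\
\hV=L_1^\circ\oplus L_2^\circ\oplus\Bbbk\langle\text{words}\rangle .
\]
The last summand of $V$ is $P_1\boxtimes P_2$.

We recall the operations $\{-,-\}$ and $\Delta$ of \cite[Section 2.6]{AR26}.\footnote{The printed formula for $\Delta_2$ there omits the last letter of the words in its final sum. We restore it.} On $L_1^\circ\oplus L_2^\circ$ they are those of the direct sum of Lie bialgebras. For a loop $\ell$ in either side, and plain words $x,y$ without a common vertex,
\begin{align}
\{\ell,x\}=-\{x,\ell\}&=\sum_{x=(f,A)}(\rho(\ell,f),A),\label{f1}\\
\{x,y\}&=\sum_{x=(f,A)}\ \sum_{y=(g,B)}([[f,g]]^1,B,[[f,g]]^2,A),\label{f2}\\
\Delta x&=\sum_{x=(f,A)}\sigma(f)^1\wedge(\sigma(f)^2,A)
+\sum_{x=(f,A,g,B)}([[f,g]]^2,A)\otimes([[f,g]]^1,B).\label{f3}
\end{align}
The sums run over the choices of the letters $f$ and $g$, and $A,B$ are the strings of remaining letters. An operation on two curves from different sides is zero.

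Two constructions will be used throughout. First, let $\gamma$ be a path in $\alpha$ that starts at the vertex between $f$ and $g$, and let $\bar\gamma$ be its reverse. \textit{Sliding} this vertex along $\gamma$ replaces $(f,g,A)$ by $(f*\gamma,\bar\gamma*g,A)$. Second, \textit{cutting} a loop $\ell$ transverse to $\alpha$ at its crossings with $\alpha$ gives a word $w(\ell)$. If $\ell$ misses $\alpha$, we let $w(\ell)$ be its class in $L_1^\circ$ or $L_2^\circ$. Every basis element of $\hV$ has the form $w(\ell)$.

\section{The Lie Bialgebra of One-Way Loops}\label{Sec:Punctures}

Orient $\alpha$. For a finite non-empty set $S\subset\alpha$, let $\hV_S$ be spanned by $L_1^\circ$, $L_2^\circ$ and the words whose vertices all lie in $S$. Choose a finite set $Z\subset\alpha$ that contains $S$ and meets every component of $\alpha\setminus S$. The components of $\alpha\setminus Z$ are the \textit{gates}. For $a\in S$, let $a^+$ be the gate that begins at $a$ and $a^-$ the gate that ends at $a$. By the choice of $Z$, these $2|S|$ gates are distinct.

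Call a loop in $\Sigma\setminus Z$ \textit{one-way} if it is transverse to $\alpha$, enters $\Sigma_2$ only through the gates $a^+$, and enters $\Sigma_1$ only through the gates $a^-$, where $a\in S$. Such a loop never crosses a gate in both directions. Let $O(S,Z)\subset L^\circ(\Sigma\setminus Z)$ be the span of the one-way loops. It is a direct summand, being spanned by basis elements.

\begin{lem}\label{sub}
$O(S,Z)$ is a Lie sub-bialgebra of $L^\circ(\Sigma\setminus Z)$.
\end{lem}

\begin{proof}
A small perturbation puts one-way loops in general position, with no double point on $\alpha$. Smoothing a double point changes nothing near $\alpha$, so it produces one-way loops.
\end{proof}

For a one-way loop $\ell$, define $w_Z(\ell)\in\hV_S$ by sliding each vertex of $w(\ell)$ along its gate $a^\pm$ to $a$.

\begin{lem}\label{iso}
The rule $w_Z$ defines an isomorphism of modules $O(S,Z)\to\hV_S$.
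\end{lem}

\begin{proof}
Let $H\colon S^1\times[0,1]\to\Sigma\setminus Z$ be a homotopy between one-way loops $\ell_0$ and $\ell_1$, chosen transverse to $\alpha$. Then $C=H^{-1}(\alpha)$ is a compact co-oriented $1$-manifold, and each component of $C$ maps into a single gate. If an arc of $C$ had both ends on one boundary circle, then $\ell_0$ or $\ell_1$ would cross that gate in opposite directions at these two ends. So every arc of $C$ joins the two boundary circles.

Some circles of $C$ may bound discs. Since gates are contractible, we can redefine $H$ on each outermost such disc so that it maps into a gate. The remaining components of $C$ now cut the annulus into regions that each map into a single side. There are three possibilities.
\begin{itemize}
\item These components are arcs. The regions are then rectangles, which show that $w(\ell_1)$ is obtained from $w(\ell_0)$ by slides within gates.
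\item They are essential circles. Then each of $\ell_0,\ell_1$ is homotopic in its own side to a loop in a gate, so $w(\ell_0)=w(\ell_1)=0$.
\item There are none. Then $\ell_0$ and $\ell_1$ are homotopic in one side.
\end{itemize}
In each case $w_Z(\ell_0)=w_Z(\ell_1)$. A constant loop off $\alpha$ is sent to $0$, so $w_Z$ is well defined on $O(S,Z)$.

To invert it, take a word and slide each vertex $a$ into $a^+$ if the next letter lies in $\Sigma_2$, and into $a^-$ otherwise. Represent the letters by paths that miss $Z$, and concatenate them. A loop in $\Sigma_i$ is simply pushed off $\alpha$. The resulting class in $O(S,Z)$ does not depend on the choices, because gates are intervals and $\Sigma_i\setminus Z\hookrightarrow\Sigma_i$ is a homotopy equivalence. The two constructions undo each other.
\end{proof}

\begin{thm}\label{structure}
There is an involutive Lie bialgebra structure on $\hV$ for which every map $w_Z\colon O(S,Z)\to\hV$ is a morphism. It extends the structure of $L_1^\circ\oplus L_2^\circ$ and satisfies \eqref{f1}--\eqref{f3}.
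\end{thm}

\begin{proof}
By Theorem \ref{GT} and the two lemmas, each pair $(S,Z)$ makes $\hV_S$ an involutive Lie bialgebra. Let $(S',Z')$ be a second pair with $S\subset S'$ and $Z\subset Z'$. Filling in the punctures $Z'\setminus Z$, and inclusion, give morphisms
\[
O(S,Z)\longleftarrow O(S,Z')\longrightarrow O(S',Z')
\]
that commute with the maps to $\hV$. Hence the structure on $\hV_{S'}$ restricts to the structure on $\hV_S$. Any two pairs are contained in a third, so $\hV=\bigcup_S\hV_S$ is an involutive Lie bialgebra.

Now take one or two basis elements of $V$, with no vertex in common, and draw their loops and letters in general position. Only one strand passes through each vertex, so pushing the vertices slightly into the gates creates no crossing. The crossings of the resulting one-way loops are therefore those already drawn, with the same signs. We smooth them one at a time.
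\begin{itemize}
\item Crossings of loops that miss $\alpha$ give the operations of $L_1^\circ\oplus L_2^\circ$.
\item A crossing $p$ of $\ell$ with the letter $f$ of $(f,A)$ gives $(\ell_pf,A)$. This is \eqref{f1}.
\item A crossing $p\in f\cap g$ of $(f,A)$ with $(g,B)$ gives $(f_pg,B,g_pf,A)$. This is \eqref{f2}.
\item A self-crossing $f(s)=f(t)$, $s<t$, splits $(f,A)$ into $f|_{[s,t]}$ and $(f|_{[0,s]}*f|_{[t,1]},A)$. This is the first sum in \eqref{f3}.
\item A crossing $p\in f\cap g$ splits $(f,A,g,B)$ into $(g_pf,A)$, which leaves $p$ along $f$, and $(f_pg,B)$, which leaves $p$ along $g$. This is the second sum in \eqref{f3}.\qedhere
\end{itemize}
\end{proof}

\section{The Splitting Theorem}\label{Sec:Splitting}

Define $\varphi\colon\hV\to L^\circ(\Sigma)$ by inclusion on loops and by $\varphi(f_1,\dots,f_{2n})=f_1*\cdots*f_{2n}$ on words. Then $\varphi(w(\ell))=\ell$, and slides do not change the value of $\varphi$.

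\begin{thm}\label{gluing}
The map $\varphi$ is a morphism of Lie bialgebras, and $\varphi(V)=L^\circ(\Sigma)$.
\end{thm}

\begin{proof}
The composite $\varphi\circ w_Z$ is induced by the inclusion $\Sigma\setminus Z\subset\Sigma$. So $\varphi$ is a morphism on every $\hV_S$, and hence on $\hV$. Any loop $\ell$ can be perturbed so that its crossings with $\alpha$ are transverse and occur at distinct points, and then $w(\ell)\in V$.
\end{proof}

\begin{thm}\label{kernel}
The kernel of $\varphi$ is spanned by the elements
\begin{gather}
(f,g,A)-(f*\gamma,\bar\gamma*g,A),\label{r1}\\
(f,\gamma,g,A)-(f*\gamma*g,A),\label{r2}\\
(f,\gamma)-f*\gamma.\label{r3}
\end{gather}
Here $\gamma$ is a path in $\alpha$, the letter $f$ lies in either side $\Sigma_i$, and the loop $f*\gamma$ in \eqref{r3} is read in $L_i^\circ$. The kernel of $\varphi|_V$ is spanned by those of these elements in which all words are plain.
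\end{thm}

\begin{proof}
Let $\hR\subset\hV$ and $R\subset V$ be the two spans. Clearly $R\subset\hR\subset\ker\varphi$. We claim that $w(\ell_0)\equiv w(\ell_1)$ modulo $\hR$ whenever $\ell_0,\ell_1$ are transverse to $\alpha$ and homotopic in $\Sigma$. Granting this, $w$ induces a map $L^\circ(\Sigma)\to\hV/\hR$ whose composite with $\varphi$ is the projection, and so $\ker\varphi=\hR$.

Choose a homotopy $H\colon S^1\times[0,1]\to\Sigma$ transverse to $\alpha$, and let $C=H^{-1}(\alpha)$. After a small isotopy of the annulus, fixed near its boundary, the height is a Morse function on $C$ with distinct critical values. By subdividing $[0,1]$, we may assume that it has at most one critical point. If it has none, then $C$ is empty or cuts the annulus into rectangles, so $w(\ell_0)$ and $w(\ell_1)$ agree up to slides \eqref{r1}.

Otherwise, after reversing time if necessary, $C$ consists of one cap with both ends on the bottom circle and an even number of arcs from bottom to top. The cap traces a path $\gamma$ in $\alpha$. The disc below the cap shows that the corresponding letter of $w(\ell_0)$ is $\gamma$. If there are no other arcs, the complement of this disc is an annulus mapped into one side. Then $w(\ell_0)=(f,\gamma)$ and $w(\ell_1)=f*\gamma$, as in \eqref{r3}. If there are other arcs, they cut the complement into rectangles, one of which has bottom edge $f*\gamma*g$. Then $w(\ell_0)=(f,\gamma,g,A)$, and $w(\ell_1)$ is obtained from $(f*\gamma*g,A)$ by slides, so \eqref{r2} and \eqref{r1} apply. This proves the claim.

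It remains to show that $V\cap\hR\subset R$. Extend the projection $V\to V/R$ to a map $r\colon\hV\to V/R$ by sliding the vertices of each word to distinct positions. Two choices give plain words that differ by sliding the $j$th vertex along a path $\gamma_j$, for each $j$. Write $\gamma_j\simeq\gamma_j'*\gamma_j''$ in $\alpha$, with intermediate points that differ from one another and from all vertices of both words. Slide along the $\gamma_j'$ one at a time, and then along the $\gamma_j''$. Every word on the way is plain, so $r$ is well defined. In particular $r$ kills \eqref{r1}. In \eqref{r2} or \eqref{r3}, slide the vertices of the first word apart. The letter $\gamma$ remains a path in $\alpha$, and the second term changes at most by slides. The result is a generator of $R$. Thus $r(\hR)=0$, which gives $V\cap\hR\subset R$.
\end{proof}

This completes the proof of Theorem \ref{main}. In particular $V/R\cong L^\circ(\Sigma)$. Any two plain words can be slid apart, so the formulas \eqref{f1}--\eqref{f3}, together with the structure of $L_1^\circ\oplus L_2^\circ$, determine the whole Lie bialgebra structure of this quotient.

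\section{Appendix}

We show that $V$ itself need not be a Lie bialgebra, however one defines the bracket of words with a common vertex.

\begin{prop}\label{nogo}
Suppose that $\Bbbk\neq0$ and that $\Sigma_1$ is a torus with one boundary component. Then no bilinear bracket on $V$ satisfies both \eqref{f1} and the identity $\Delta\{x,y\}=x\cdot\Delta y-y\cdot\Delta x$ for all $x,y\in V$.
\end{prop}

\begin{proof}
Fix $a\neq b$ in $\alpha$ and a non-separating simple loop $c$ in $\Sigma_1$. Take simple arcs $e,f$ from $a$ to $b$ in $\Sigma_1$, with $e$ parallel to $\alpha$ and disjoint from $c$, and with $f$ crossing $c$ at a single point $p$. Push a strand of $c$ next to $e$, and orient $c$ so that the two strands run in the same direction. Replacing them by a crossing gives a path $h$ from $a$ to $b$ with one double point and $\sigma(h)=\pm c\otimes e$.

Let $g$ be a simple arc from $b$ to $a$ in $\Sigma_2$, and put
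\[
x=(f,g),\qquad y=(h,g),\qquad z=(e,g),\qquad u=(c_pf,g).
\]
Then $\Delta x=0$, $\Delta y=\pm c\wedge z$ and $\{x,c\}=\pm u$. The identity would give
\[
\Delta\{x,y\}=\pm u\wedge z\pm c\wedge\{x,z\}.
\]
We have $u\neq z$, since $c_pf$ and $e$ have algebraic intersection numbers $\pm1$ and $0$ with $c$. So $u\otimes z$ has coefficient $\pm1$ on the right. On the left its coefficient is $0$: by \eqref{f3}, the two factors of each term of the cobracket on $V$ have no vertex in common, whereas $u$ and $z$ share $a$ and $b$.
\end{proof}

\end{document}
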